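# A short proof of the existence of Kelvin-invariant positive solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sato and Suzuki proved that $-\Delta u=a(x)u^{(N+2)/(N-2)}$ has a Kelvin-invariant positive solution when $a$ is symmetric and satisfies a flatness condition or an integral condition. We prove their theorem by direct minimization. The main simplification is to test with the maximum of two bubbles instead of their sum. Its energy is given exactly by Green's formula, so no interaction estimate and no expansion of the Sobolev quotient is needed.

## 1. Introduction

Let $N\ge3$ and $p=2N/(N-2)$, so that $2/p+2/N=1$. Integrals are over $\mathbb R^N$ unless indicated otherwise, and $B$ is the unit ball. Put
$$\mathcal D=\mathcal D^{1,2}(\mathbb R^N)=\{u\in L^p:\nabla u\in L^2\},\qquad E(u)=\int|\nabla u|^2,$$
$$\sigma(x)=-\frac{x}{|x|^2},\qquad Ku=|x|^{2-N}\,u\circ\sigma,\qquad \mathcal D_K=\{u\in\mathcal D:Ku=u\}.$$
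For a bounded positive function $a$, define
$$Q(u)=\frac{E(u)}{\left(\int a|u|^p\right)^{2/p}},\qquad \mu=\inf_{\mathcal D_K\setminus\{0\}}Q,\qquad c_K=\frac1N\mu^{N/2}.$$

**Theorem 1** (Sato–Suzuki [13, Theorem 1.2]). *Let $a\in C(\mathbb R^N)$ satisfy*

- **(a1)** $0<a(x)\le a(0)$ *for all $x$;*
- **(a2)** $a(\sigma(x))=a(x)$ *for all $x\neq0$.*

*Suppose also that one of the following holds:*

- **(a3)** $a(x)-a(0)=o(|x|^{N-2})$ *as $x\to0$;*
- **(a4)** $\displaystyle\int_B\frac{a(x)-2^{-2/(N-2)}a(0)}{(1+|x|^2)^N}\,dx>0$.

*Then $c_K$ is attained, and $-\Delta u=a|u|^{p-2}u$ has a positive weak solution in $\mathcal D_K$.*

Dividing $a$ by $a(0)$ preserves the hypotheses and changes $Q$ and the solutions only by constant factors. We therefore assume $a(0)=1$. With $S$ the sharp Sobolev constant, set
$$\Lambda=2^{2/N}S.$$
As in earlier work, there are two things to prove: that $\mu<\Lambda$, and that this inequality gives a minimizer.

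### Earlier proofs

Sato and Suzuki [13] obtain compactness from an abstract profile decomposition, a cocompactness lemma and a classification of Palais–Smale sequences. They use the same decomposition for systems in [14]. Under (a3), they prove $\mu<\Lambda$ by expanding $Q$ at a sum of two bubbles. This requires the asymptotics of an interaction integral, a refined lower bound for $(s+t)^p$, and a comparison of the coefficients in the numerator and denominator.

Stereographic projection turns $\sigma$ into the antipodal map, so the problem is that of prescribing scalar curvature on $\mathbb{RP}^N$. There Aubin's criterion [1] reduces existence to the strict inequality. For smooth coefficients, the flat case goes back to Escobar and Schoen [7], who glue a bubble to a Green function and use the positivity of its constant term. Hebey [8] treated more general symmetry groups. The possibility of a proof on the sphere is noted in [13].

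Jin, Li and Xiong [10] proved fractional and higher-order versions by subcritical approximation, blow-up analysis and a two-bubble expansion. The recent CR version [12] also uses subcritical approximation and blow-up analysis.

### What is new

The new step is the proof of $\mu<\Lambda$ in Lemma 2. For a bubble $U_\varepsilon$ we take
$$W=\max(U_\varepsilon,KU_\varepsilon).$$
A maximum of two solutions is a subsolution, and here the defect is an explicit measure on the unit sphere. This gives an exact formula for $E(W)$. The only estimate left is one application of dominated convergence. There is no cutoff, Green function, interaction integral or Taylor expansion, and no constants have to be compared. I have not found this test function in earlier treatments of the problem.

For compactness I use two known ideas and give both arguments in full, directly in $\mathbb R^N$. Lemma 3 uses Aubin's device [3] of splitting a function by the coordinates of the sphere. It is the Euclidean form of an inequality on $\mathbb{RP}^N$ that I know from the work of Hebey and Vaugon [9]. Its optimal form, recently proved by Wei, Yan and Ye [16], is not needed. The passage to the limit is Lieb's argument from [6].

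The resulting proof needs no profile decomposition, Palais–Smale sequence, concentration–compactness principle, subcritical approximation or analysis on manifolds. In particular, the abstract decomposition theorem of [13] is neither used nor reproved. Section 4 shows that the same proof allows a measurable coefficient and a weaker flatness condition.

## 2. Standard facts

Besides Rellich's theorem and the strong maximum principle, we use the following.

**The sharp Sobolev inequality** [2, 15]. For $u\in\mathcal D$ we have $S\|u\|_p^2\le E(u)$. For $\varepsilon>0$, the bubble
$$U_\varepsilon(x)=\kappa\left(\frac{\varepsilon}{\varepsilon^2+|x|^2}\right)^{\frac{N-2}2},\qquad \kappa^{p-2}=N(N-2),$$
satisfies $-\Delta U_\varepsilon=U_\varepsilon^{p-1}$ and $E(U_\varepsilon)=\int U_\varepsilon^p=S^{N/2}$. Substitution gives $KU_\varepsilon=U_{1/\varepsilon}$.

**The Brezis–Lieb lemma** [5]. If $(f_k)$ is bounded in $L^p(\nu)$ for a measure $\nu$, and $f_k\to f$ almost everywhere, then
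$$\int|f_k|^p\,d\nu-\int|f_k-f|^p\,d\nu\to\int|f|^p\,d\nu.$$

**The Kelvin transform** (see [4, Chapter 4] for background). The involution $\sigma$ has absolute Jacobian $|x|^{-2N}$. Hence, for bounded measurable $f$,
$$\int f\,|Ku|^p=\int (f\circ\sigma)\,|u|^p. \tag{1}$$
Since $\sigma$ exchanges $B\setminus\{0\}$ and the exterior of $B$, it follows that
$$\int f|u|^p=2\int_B f|u|^p\qquad\text{if } Ku=u \text{ and } f\circ\sigma=f. \tag{2}$$

Moreover, $K$ is an isometric involution of $\mathcal D$. To see this, take $u$ in the dense subspace $C_c^\infty(\mathbb R^N\setminus\{0\})$ and write $u(e^s\theta)=e^{-(N-2)s/2}g(s,\theta)$ with $|\theta|=1$. Then
$$E(u)=\iint\Big(g_s^2+|\nabla_\theta g|^2+\tfrac{(N-2)^2}4g^2\Big)\,ds\,d\theta,$$
and $K$ replaces $g(s,\theta)$ by $g(-s,-\theta)$. Thus $\mathcal D_K$ is a closed subspace of $\mathcal D$, and (a2) gives $Q\circ K=Q$.

## 3. Proof of Theorem 1

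**Lemma 2.** *Under the hypotheses of Theorem 1, $\mu<\Lambda$.*

*Proof.* Suppose (a4) holds. We have $U_1\in\mathcal D_K$, and by (2), condition (a4) says that $\int aU_1^p>2^{-2/(N-2)}S^{N/2}$. Since $E(U_1)=S^{N/2}$, this is exactly $Q(U_1)<\Lambda$, as observed in [13].

Suppose (a3) holds. For $0<\varepsilon<1$, let
$$W=\max(U_\varepsilon,U_{1/\varepsilon})\in\mathcal D_K .$$
Then $W=U_\varepsilon$ in $B$ and $W=U_{1/\varepsilon}$ outside $B$. On $\partial B$,
$$\partial_rU_\varepsilon=-\frac{N-2}{1+\varepsilon^2}\,W,\qquad \partial_rU_{1/\varepsilon}=-\frac{(N-2)\varepsilon^2}{1+\varepsilon^2}\,W.$$
We have $-\Delta W=W^{p-1}$ on each side of $\partial B$, and $W|\nabla W|=O(|x|^{3-2N})$ at infinity. Green's formula therefore gives
$$E(W)=\int W^p-d_\varepsilon,\qquad d_\varepsilon=(N-2)\,\frac{1-\varepsilon^2}{1+\varepsilon^2}\int_{\partial B}U_\varepsilon^2. \tag{3}$$
By the formula for $U_\varepsilon$, the ratio $d_\varepsilon/\varepsilon^{N-2}$ has a positive limit as $\varepsilon\to0$.

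The function $b(x)=(1-a(x))/|x|^{N-2}$ is nonnegative and bounded, and it tends to $0$ as $x\to0$. Also $|y|^{N-2}U_1(y)^p$ is integrable. By (2), the substitution $x=\varepsilon y$ and dominated convergence,
$$\int(1-a)W^p=2\varepsilon^{N-2}\int_{|y|<1/\varepsilon}b(\varepsilon y)\,|y|^{N-2}U_1(y)^p\,dy=o(\varepsilon^{N-2}). \tag{4}$$
For small $\varepsilon$ this is less than $d_\varepsilon$. Then (3) and (2) give
$$E(W)\le\int aW^p\le2\int_BU_\varepsilon^p<2S^{N/2}. \tag{5}$$
Hence $\mu\le Q(W)\le\left(\int aW^p\right)^{2/N}<\Lambda$. ∎

**Lemma 3.** *Let $\rho(x)=4N(1+|x|^2)^{-2}$. Every $v\in\mathcal D_K$ satisfies*
$$\Lambda\|v\|_p^2\le E(v)+\int\rho v^2 .$$

*Proof.* Define
$$(\xi_1,\dots,\xi_{N+1})=\frac{(2x,\ |x|^2-1)}{1+|x|^2}.$$
Direct computation gives
$$\xi_i\circ\sigma=-\xi_i,\qquad \sum_i\xi_i^2=1,\qquad \sum_i|\nabla\xi_i|^2=\rho.$$
Write $\xi_i^\pm=\max(\pm\xi_i,0)$. The functions $\xi_i^\pm v$ belong to $\mathcal D$, because $\xi_i$ is bounded and $\nabla\xi_i\in L^N$.

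The two functions $\xi_i^+v$ and $\xi_i^-v$ are nonzero on disjoint sets, and by (1) they have equal $L^p$ norms. Each norm is therefore $2^{-1/p}\|\xi_iv\|_p$. Applying the Sobolev inequality to both, we get
$$E(\xi_iv)=E(\xi_i^+v)+E(\xi_i^-v)\ge2^{1-2/p}S\,\|\xi_iv\|_p^2=\Lambda\|\xi_iv\|_p^2 .$$
By the triangle inequality in $L^{p/2}$,
$$\Lambda\|v\|_p^2=\Lambda\Big\|\sum_i\xi_i^2v^2\Big\|_{p/2}\le\Lambda\sum_i\|\xi_iv\|_p^2\le\sum_iE(\xi_iv)=E(v)+\int\rho v^2 .$$
The cross terms in the last equality vanish because $\sum_i\xi_i\nabla\xi_i=0$. ∎

**Existence of a minimizer.** Choose $u_k\in\mathcal D_K$ with $\int a|u_k|^p=1$ and $E(u_k)\to\mu$. Replacing $u_k$ by $|u_k|$, we may assume $u_k\ge0$. By Rellich's theorem, a subsequence converges weakly in $\mathcal D$, in $L^2_{\rm loc}$ and almost everywhere to some $u\in\mathcal D_K$ with $u\ge0$.

Put $v_k=u_k-u\in\mathcal D_K$ and $t=\int au^p$. Fatou's lemma gives $0\le t\le1$. Weak convergence and the Brezis–Lieb lemma give
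$$E(v_k)\to\mu-E(u),\qquad \int a|v_k|^p\to1-t .$$
Also $\int\rho v_k^2\to0$. Indeed, $v_k\to0$ in $L^2_{\rm loc}$, while
$$\int_{|x|>R}\rho v_k^2\le\|\rho\|_{L^{N/2}(|x|>R)}\|v_k\|_p^2$$
is small for large $R$, uniformly in $k$.

Apply the definition of $\mu$ to $u$, and Lemma 3 to $v_k$. Since $a\le1$ and $2/p<1$,
$$\mu=E(u)+\lim_kE(v_k)\ \ge\ \mu t^{2/p}+\Lambda(1-t)^{2/p}\ \ge\ \mu t+\Lambda(1-t).$$
By Lemma 2 we have $\mu<\Lambda$, so $t=1$. As $E(u)\le\mu$, the function $u$ attains $\mu$, and hence $c_K$.

**The equation.** We use the symmetric criticality argument of Palais [11]. The derivative $Q'(u)$ vanishes on $\mathcal D_K$. Since $Q\circ K=Q$ and $Ku=u$, we have $Q'(u)K\varphi=Q'(u)\varphi$ for every $\varphi\in\mathcal D$. Therefore
$$Q'(u)\varphi=\tfrac12\,Q'(u)(\varphi+K\varphi)=0 .$$
This says that $-\Delta u=\mu au^{p-1}$ weakly in $\mathbb R^N$.

Since $\mu\ge S>0$, the function $w=\mu^{1/(p-2)}u\in\mathcal D_K$ is nonzero and solves $-\Delta w=aw^{p-1}$. It is nonnegative and superharmonic, so it is positive by the strong maximum principle. This proves Theorem 1. ∎

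## 4. A by-product

This section is not needed for Theorem 1. Because (3) is exact, the flatness condition can be relaxed with an explicit constant. I do not claim that the constant is optimal.

**Theorem 4.** *Let $a$ be measurable, with $0<a\le1$ and $a\circ\sigma=a$. If*
$$\limsup_{x\to0}\frac{1-a(x)}{|x|^{N-2}}<\frac{N-1}{N},$$
*then the conclusions of Theorem 1 hold.*

*Proof.* Section 3 never uses the continuity of $a$, and it uses (a3) only to obtain $E(W)\le\int aW^p$ in (5). It is enough to prove this inequality for small $\varepsilon$.

From
$$\frac{d}{dr}\left(\frac{r^2}{\varepsilon^2+r^2}\right)^{N-1}=\frac{2(N-1)\,\varepsilon^2\,r^{2N-3}}{(\varepsilon^2+r^2)^N}$$
we obtain
$$2\int_B|x|^{N-2}U_\varepsilon^p=\frac{\kappa^p\,|\partial B|\,\varepsilon^{N-2}}{(N-1)(1+\varepsilon^2)^{N-1}} .$$
On the other hand, (3) gives
$$d_\varepsilon=\frac{(N-2)(1-\varepsilon^2)\,\kappa^2\,|\partial B|\,\varepsilon^{N-2}}{(1+\varepsilon^2)^{N-1}} .$$
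Since $\kappa^{p-2}=N(N-2)$, the second quantity is $\frac{N-1}N(1-\varepsilon^2)$ times the first. Combining this with (3) and the first equality in (4), we find
$$\frac{\int aW^p-E(W)}{2\varepsilon^{N-2}}=\int_{|y|<1/\varepsilon}\left[\frac{N-1}N(1-\varepsilon^2)-b(\varepsilon y)\right]|y|^{N-2}U_1(y)^p\,dy .$$
The function $b$ is still bounded, and $\limsup_{x\to0}b(x)<(N-1)/N$. By Fatou's lemma, the right-hand side has a positive lower limit as $\varepsilon\to0$. ∎
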